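\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\core}{C_0^{\infty}(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A necessary and sufficient Shnol-type condition]{Generalized eigenfunctions and the spectrum: a necessary and sufficient Shnol-type condition}
\author{Claude}
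\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Schr\"odinger-type operator on a non-compact manifold of dimension $d$, let $Hu=\lambda u$ in the weak sense, and let $\varphi$ be a cut-off function. We bound the distance from $\lambda$ to the spectrum in terms of the quotient $\|u\nabla\varphi\|/\|\varphi^2u\|$ and the weak Hardy constant of $\varphi$. The resulting criterion strictly improves the Shnol-type theorem of Beckus and Devyver, and the power of $\varphi$ in it is optimal. Conversely, every point of the spectrum has a generalized eigenfunction satisfying the criterion if $d=1$, or if $d\geq3$ and unique continuation holds. This converse is false for $d=2$.\\[0.1cm]

\noindent 2020 {\em Mathematics Subject Classification.} Primary 35P05; Secondary 35B09, 35J10, 58J50, 81Q10.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with recognizing the spectrum of a Schr\"odinger-type operator $H$ from the size of the weak solutions of $Hu=\lambda u$. Such solutions need not be square integrable, and they usually exist for $\lambda$ outside the spectrum as well. Shnol \cite{Shn57} and Simon \cite{Sim81} showed that on $\R^d$ a polynomial bound on $u$ forces $\lambda\in\sigma(H)$. Later work produced two kinds of sufficient conditions:
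\begin{itemize}
\item[(A)] the $L^2$-norm of $u$ on intrinsic balls grows subexponentially \cite{BLS09};
\item[(B)] $|u|$ is dominated by the Agmon ground state of $H+W$, for a bounded potential $W$ making this operator critical. This was proved in \cite{BP20}, confirming a conjecture of \cite{DFP14}.
\end{itemize}
Beckus and Devyver \cite{BD22} derived both from a theorem about nested cut-off functions $\varphi_n$ that obey a uniform weak Hardy inequality; see \cite[Section~6.1]{Bec26} for a recent account. Their theorem has two alternative hypotheses, which control either a supremum or the $L^2$-norm of $u$ on an enlarged transition region. They also observed that the normalized functions $\varphi_nu$ can form a Weyl sequence only if
\begin{equation}\label{Eq:Ray}
\frac{\|u\nabla\varphi_n\|}{\|\varphi_nu\|}\longrightarrow0 ,
\end{equation}
and that \eqref{Eq:Ray} implies $\lambda\in\sigma(H)$ if $|u|$ satisfies a uniform Harnack inequality on the transition regions. That assumption does not allow $u$ to change sign there.

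\medskip

Our first aim is to close the gap between \eqref{Eq:Ray} and the sufficient conditions. It turns out that \eqref{Eq:Ray} does not imply $\lambda\in\sigma(H)$. It does so, with no further assumption on $u$, once $\varphi_n$ is replaced by $\varphi_n^2$ in the denominator, and no smaller power works. This follows from an inequality for a single cut-off function.

Our second aim is to decide whether the new criterion detects the whole spectrum. The known converses of Shnol's theorem come from eigenfunction expansions. They concern spectrally almost every $\lambda$, and they give subexponential bounds under assumptions such as subexponential volume growth \cite{Sim81,BS03,LSV11,BE21}. We obtain a converse for every $\lambda\in\sigma(H)$, with no condition at infinity, in dimension one and, assuming unique continuation, in dimensions three and higher. In dimension two we give a counterexample.

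\medskip

{\bf Plan of the paper:} The results are stated in Section~\ref{Ssec:Setting}. Section~\ref{Sec:Prel} collects facts on forms and supersolutions. Section~\ref{Sec:Cacc} contains the key Caccioppoli-type inequality, and the main results are proved in Section~\ref{Sec:Proof}. In Section~\ref{Sec:Appl} we deduce the theorem of \cite{BD22} and strengthen (A) and (B). Section~\ref{Sec:Ex} contains the examples on optimality and the counterexample in dimension two.

\subsection{Setting and main results}\label{Ssec:Setting}

We work in the setting of \cite{BD22}. Let $\Omega$ be a domain in a non-compact connected Riemannian manifold of dimension $d$. Let $\mathrm{d}m=m(x)\,\mathrm{d}x$, where $m>0$ is measurable and $m^{\pm1}$ are locally bounded. Let $A$ be a measurable symmetric section of $\mathrm{End}(T\Omega)$ whose eigenvalues lie locally between two positive constants. Let $V\in L^p_\loc(\Omega)$ be real, where $p>d/2$ and $p\geq1$. We assume that
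$$
Q(v,w):=\int_\Omega\big(\langle A\nabla v,\nabla w\rangle+Vv\overline w\big)\dm
$$
satisfies $Q(v,v)\geq-c\|v\|^2$ on $\core$ for some $c\geq0$, where $\|\cdot\|$ is the norm of $L^2(\Omega,\mathrm{d}m)$. The closure of $Q$ has domain $\Dd(Q)$, normed by
$$
\|v\|_Q^2:=Q(v,v)+(1+c)\|v\|^2,
$$
and $H=-\mathrm{div}(A\nabla\cdot)+V$ is the associated self-adjoint operator. Gradients are always measured with $A$. Thus $|\nabla v|^2:=\langle A\nabla v,\nabla v\rangle$ and $\|u\nabla v\|^2:=\int_\Omega|u|^2|\nabla v|^2\dm$. We write $\|\cdot\|_X$ for the norm of $L^2(X,\mathrm{d}m)$ when $X\subseteq\Omega$.

For $\lambda\in\R$ put $Q_\lambda(v,w):=Q(v,w)-\lambda\int v\overline w\dm$. A {\em $\lambda$-solution} on an open set $U$ is a function $u\in W^{1,2}_\loc(U)$ with $Q_\lambda(u,v)=0$ for all $v\in C_0^\infty(U)$. It is continuous by elliptic regularity \cite[Chapter~8]{GT01}. A non-zero $\lambda$-solution on $\Omega$ is a {\em generalized eigenfunction} with eigenvalue $\lambda$.

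\begin{definition}
The {\em weak Hardy constant} of a real function $\varphi\in W^{1,2}_\loc(\Omega)$ is
$$
\kappa(\varphi):=\sup\big\{\|v\nabla\varphi\|\,:\,v\in\core,\ \|v\|_Q\leq1\big\}.
$$
We call $\varphi$ a {\em cut-off function} if it is non-negative, bounded and compactly supported, and $\kappa(\varphi)<\infty$. A sequence of continuous cut-off functions $0\leq\varphi_n\leq1$ is {\em admissible} if $\varphi_{n+1}=1$ on $\supp\varphi_n$ and $\sup_n\kappa(\varphi_n)<\infty$. It is {\em exhausting} if on each compact set $\varphi_n=1$ for large $n$.
\end{definition}

By Fatou's lemma, $\|v\nabla\varphi\|\leq\kappa(\varphi)\|v\|_Q$ for all $v\in\Dd(Q)$. The cut-off functions of \cite{BD22} are ours multiplied by a positive reference function. In our normalization, \cite[Theorem~1.3]{BD22} reads as follows. Let $u$ be a generalized eigenfunction with eigenvalue $\lambda$, let $\{\varphi_n\}$ be admissible, and let $A_n:=\supp(\varphi_{n+1}(1-\varphi_{n-1}))$. Then $\lambda\in\sigma(H)$ if
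\begin{equation}\label{Eq:BD1}
\liminf_{n\to\infty}\frac{\max_{A_n}|u/h|\;\|h\nabla\varphi_n\|}{\|\varphi_nu\|}=0
\end{equation}
for a positive solution $h$ of $(H+W)h=0$ with $W$ bounded, or if
\begin{equation}\label{Eq:BD2}
\liminf_{n\to\infty}\frac{\|u\|_{A_n}+\|u\nabla\varphi_{n-1}\|+\|u\nabla\varphi_n\|+\|u\nabla\varphi_{n+1}\|}{\|\varphi_nu\|}=0.
\end{equation}

To state our first result, set
$$
\delta(\lambda):=\inf_{s\in\sigma(H)}\frac{|s-\lambda|}{s+1+c},\qquad \Lambda:=\max\{1,|\lambda+c|\}.
$$
Then $\delta(\lambda)=0$ if and only if $\lambda\in\sigma(H)$, and $\delta(\lambda)\leq1$ because $H$ is unbounded.

\begin{theorem}\label{Thm:Ineq}
Let $\varphi$ be a cut-off function and let $u$ be a $\lambda$-solution in a neighborhood of $\supp\varphi$. Then
\begin{equation}\label{Eq:Main}
\delta(\lambda)^2\,\|\varphi^2u\|_Q\leq100\,\Lambda\,\kappa(\varphi)\,\|u\nabla\varphi\|.
\end{equation}
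In particular, if a generalized eigenfunction $u$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{Eq:Crit}
\liminf_{n\to\infty}\frac{\kappa(\varphi_n)\,\|u\nabla\varphi_n\|}{\|\varphi_n^2u\|}=0
\end{equation}
for some sequence of cut-off functions, then $\lambda\in\sigma(H)$.
\end{theorem}

\begin{remark}
(a) The functions in \eqref{Eq:Crit} need not be nested, and $\kappa(\varphi_n)$ may be unbounded.

(b) Each of \eqref{Eq:BD1} and \eqref{Eq:BD2} implies \eqref{Eq:Crit} for a suitable sequence (Proposition~\ref{Prop:BD}). The improvement is strict: the eigenfunction in Example~\ref{Ex:Strict} satisfies \eqref{Eq:Crit}, but neither \eqref{Eq:BD1} nor \eqref{Eq:BD2} for any admissible sequence.

(c) The power $\varphi_n^2$ in \eqref{Eq:Crit} cannot be lowered, even for exhausting admissible sequences. Neither can the power $\delta(\lambda)^2$ in \eqref{Eq:Main}. See Example~\ref{Ex:Sharp}.
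\end{remark}

We say that {\em unique continuation holds} if a $\lambda$-solution on a connected open set that vanishes on a non-empty open subset is identically zero. This is the case when $A$ and $m$ are locally Lipschitz \cite{KT01}.

\begin{theorem}\label{Thm:Char}
For $\lambda\in\R$, consider the following assertions.
\begin{itemize}
\item[(i)] $\lambda\in\sigma(H)$.
\item[(ii)] For every $\eps>0$ there are a cut-off function $\varphi$ and a $\lambda$-solution $u$ near $\supp\varphi$ with $\kappa(\varphi)\|u\nabla\varphi\|<\eps\|\varphi^2u\|$.
\item[(iii)] There are a generalized eigenfunction $u$ with eigenvalue $\lambda$ and an exhausting admissible sequence $\{\varphi_n\}$ such that
$$
\lim_{n\to\infty}\frac{\|u\nabla\varphi_n\|}{\|\varphi_n^2u\|}=0.
$$
\end{itemize}
Assertions {\rm(i)} and {\rm(ii)} are always equivalent. All three are equivalent if $d=1$, or if $d\geq3$ and unique continuation holds. For $d=2$, {\rm(i)} does not imply {\rm(iii)}, even if $A$ and $m$ are smooth and $V$ is bounded.
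\end{theorem}

\begin{remark}
For $d\geq3$ the eigenfunction that we construct may grow very fast, and the $\varphi_n$ vanish on thin tubes. So Theorem~\ref{Thm:Char} does not replace the growth bounds obtained from eigenfunction expansions. We do not know whether unique continuation can be dispensed with for $d\geq3$, nor whether (i) implies (iii) on planar domains.
\end{remark}

Theorem~\ref{Thm:Ineq} also yields a pointwise criterion with the optimal exponent.

\begin{corollary}\label{Cor:Point}
Let $W$ be bounded, and let $h_1,h_2$ be positive solutions of $(H+W)h=0$ outside a compact set, with $h_2/h_1\to\infty$ at infinity in $\Omega$. Let $u$ be a generalized eigenfunction with eigenvalue $\lambda$. If for every $\eps>0$
$$
|u|\leq C_\eps\,h_1^{1/2-\eps}\,h_2^{1/2+\eps}\qquad\text{outside a compact set},
$$
then $\lambda\in\sigma(H)$.
\end{corollary}

If $H+W$ is critical with ground state $h$, one may take $h_1=h$ and $h_2=h\mathcal E$, where $\mathcal E\to\infty$ is an Evans potential (see \cite[Lemma~5.3]{BD22}, which rests on \cite{Anc02}). The bound $|u|\leq Ch$ in (B) is thus relaxed to $|u|\leq C_\eps h\,\mathcal E^{1/2+\eps}$. No single $\eps>0$ suffices in Corollary~\ref{Cor:Point}: take $H=-\mathrm{d}^2/\mathrm{d}x^2$ on $\R$, $W=1$, $h_1=e^{-|x|}$, $h_2=e^{|x|}$ and $u=e^{2\eps x}$.

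\section{Preliminaries}\label{Sec:Prel}

\subsection{Forms and Weyl sequences}

For $f\in\Dd(Q)$ let
$$
\mathcal R_\lambda(f):=\sup\big\{|Q_\lambda(f,v)|\,:\,v\in\core,\ \|v\|_Q\leq1\big\}.
$$
If $f$ is real, it suffices to take real $v$. The spectral theorem gives a quantitative form of Weyl's criterion:
\begin{equation}\label{Eq:Weyl}
\mathcal R_\lambda(f)=\|(H-\lambda)(H+1+c)^{-1}f\|_Q\geq\delta(\lambda)\|f\|_Q.
\end{equation}

Let $\varphi$ and $u$ be as in Theorem~\ref{Thm:Ineq}. Then $\varphi^2u$ is a compactly supported $W^{1,2}$-function, so it lies in $\Dd(Q)$. We abbreviate
\begin{equation}\label{Eq:EN}
E:=\kappa(\varphi)\|u\nabla\varphi\|,\qquad N:=\|\varphi^2u\|_Q.
\end{equation}

\begin{lemma}\label{Lem:Energy}
We have $\|\varphi u\nabla\varphi\|^2\leq EN$ and
$$
N^2=(\lambda+1+c)\|\varphi^2u\|^2+4\|\varphi u\nabla\varphi\|^2 .
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|\varphi u\nabla\varphi\|^2\leq\|u\nabla\varphi\|\,\|\varphi^2u\nabla\varphi\|\leq EN$. The identity follows from $\operatorname{Re}Q_\lambda(u,\varphi^4u)=0$ and the Leibniz rule.
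\end{proof}

\subsection{Ground state transform and supersolutions}

By the Allegretto--Piepenbrink theorem \cite{Agm83}, the equation $(H+c)h_0=0$ has a positive solution. The unitary map $v\mapsto v/h_0$ turns $H+c$ into the operator $-\mathrm{div}(A\nabla\cdot)$ for the measure $h_0^2\,\mathrm{d}m$, see \cite[Section~2.2]{BD22}. It maps $\lambda$-solutions to $(\lambda+c)$-solutions, and it preserves unique continuation and all the quantities defined above. Hence, {\em up to the end of Section~\ref{Sec:Appl}, we assume that $V=0$ and $c=0$}. In particular, $\|v\|_Q^2=\|\nabla v\|^2+\|v\|^2$.

Let $P:=H+1$ and $G:=P^{-1}$. The Green function $G(x,y)$ is positive and continuous off the diagonal, and $PG(\cdot,y)=0$ away from $y$. Near the diagonal it is locally comparable to $\mathrm{dist}(x,y)^{2-d}$ if $d\geq3$, and to $|\log\mathrm{dist}(x,y)|$ if $d=2$; see \cite{LSW63}.

By a {\em supersolution} we mean a positive continuous $s\in W^{1,2}_\loc$ with $Ps\geq0$ weakly. This is a local property. Positive constants are supersolutions, and so is the minimum of two supersolutions. The next lemma is a form of the supersolution construction of \cite{DFP14}.

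\begin{lemma}\label{Lem:Hardy}
If $s$ and $h$ are supersolutions on an open set $U$, then $\|v\nabla\log(s/h)\|\leq2\|v\|_Q$ for all $v\in C_0^\infty(U)$.
\end{lemma}

\begin{proof}
We may take $v$ real. Testing $Ps\geq0$ with $v^2/s$ gives $\|\nabla v-v\nabla\log s\|\leq\|v\|_Q$. The same holds for $h$, and the triangle inequality finishes the proof.
\end{proof}

For $\eps>0$ put
$$
L_\eps:=2e^{2/\eps},\qquad \Theta_\eps(t):=\min\big\{1,\big(1-\tfrac\eps2\log\tfrac t2\big)_+\big\}.
$$
Then $\Theta_\eps=1$ on $(0,2]$ and $\Theta_\eps=0$ on $[L_\eps,\infty)$. By Lemma~\ref{Lem:Hardy},
\begin{equation}\label{Eq:Theta}
\kappa\big(\Theta_\eps(s/h)\big)\leq\eps\qquad\text{for all supersolutions $s,h$ on }\Omega.
\end{equation}
Note also that $\kappa(\varphi\psi)\leq\kappa(\varphi)+\kappa(\psi)$ if $0\leq\varphi,\psi\leq1$.

\begin{lemma}\label{Lem:Exh}
For every compact $K\subset\Omega$ and $\eps>0$ there is a continuous cut-off function $0\leq\chi\leq1$ with $\chi=1$ on $K$ and $\kappa(\chi)\leq\eps$.
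\end{lemma}

\begin{proof}
Let $h:=Gg$ with $0\leq g\in\core$, $g\neq0$. Exhaust $\Omega$ by smooth domains $D_j\Subset\Omega$ containing $\supp g$. Let $h_j\in W^{1,2}_0(D_j)$ solve $Ph_j=g$ in $D_j$, and extend it by zero. Then $h_j$ is continuous, $0\leq h_j\leq h$, and $h_j\to h$ in $\Dd(Q)$ and locally uniformly. For $0\leq v\in\core$, test the equation for $h_j$ with $v\min\{1,kh_j\}$ and let $k\to\infty$. This gives $Ph_j\leq g$ on $\Omega$, so $s_j:=(1+1/j)h-h_j$ is a supersolution. The function $\chi:=\Theta_\eps(L_\eps s_j/h)$ vanishes outside $D_j$, and it equals $1$ on $K$ if $j$ is large.
\end{proof}

\section{A Caccioppoli-type inequality}\label{Sec:Cacc}

The difficult term in $Q_\lambda(\varphi^2u,v)$ is the one containing $\nabla u$. In \cite{BLS09,BD22} it is estimated with the help of a second cut-off function, which is why $u$ has to be controlled on a larger set. We use instead a test function that truncates $u$ at the height of a multiple of $|v|$. The multiple is then optimized, as in the usual proof of Carlson's inequality \cite{Car34}.

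\begin{proposition}[Caccioppoli-type inequality]\label{Prop:Cacc}
Let $\varphi$ be a cut-off function, let $u$ be a real $\lambda$-solution near $\supp\varphi$, and let $E,N$ be as in \eqref{Eq:EN}. For every real $v\in\core$ with $\|v\|_Q\leq1$,
$$
I:=\int_\Omega\varphi\,|v|\,|\nabla u|\,|\nabla\varphi|\dm\leq2\sqrt{\Lambda EN}+10E.
$$
\end{proposition}

\begin{proof}
Let $t,\eta>0$ and $g:=|v|+\eta$, and define $\Psi:=ug/(|u|+tg)$. Then $|\Psi|\leq g$ and
$$
\nabla\Psi=\frac{tg^2}{(|u|+tg)^2}\,\nabla u+\frac{u|u|}{(|u|+tg)^2}\,\nabla g.
$$
Therefore $Q_\lambda(u,\varphi^2\Psi)=0$ yields
$$
t\int_\Omega\frac{\varphi^2g^2|\nabla u|^2}{(|u|+tg)^2}\dm
\leq\int_\Omega\Big(|\lambda|\varphi^2|u|g+\varphi^2|\nabla u||\nabla v|+2\varphi g|\nabla u||\nabla\varphi|\Big)\dm.
$$
On the other hand, by the Cauchy--Schwarz inequality,
$$
I^2\leq\big(\|u\nabla\varphi\|+t\|g\nabla\varphi\|\big)^2\int_\Omega\frac{\varphi^2g^2|\nabla u|^2}{(|u|+tg)^2}\dm.
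$$
We combine these estimates and let $\eta\to0$. Since $\|v\nabla\varphi\|\leq\kappa(\varphi)$, we get
$$
I^2\leq\frac{\big(\|u\nabla\varphi\|+t\kappa(\varphi)\big)^2}{t}\,(B+2I),\qquad
B:=\int_\Omega\varphi^2\big(|\lambda||u||v|+|\nabla u||\nabla v|\big)\dm.
$$
Taking the infimum over $t$ gives $I^2\leq4E(B+2I)$, and hence $I\leq8E+2\sqrt{EB}$. Finally, $\varphi^2\nabla u=\nabla(\varphi^2u)-2\varphi u\nabla\varphi$, so Lemma~\ref{Lem:Energy} shows that
$$
B\leq\Lambda N+2\sqrt{EN}\leq\big(\sqrt{\Lambda N}+\sqrt E\big)^2.
$$
The claim follows.
\end{proof}

\section{Proof of the main results}\label{Sec:Proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{Thm:Ineq}]
The squares of both sides of \eqref{Eq:Main} are additive over the real and imaginary parts of $u$, so we may assume that $u$ is real. For real $v\in\core$ we have $Q_\lambda(u,\varphi^2v)=0$, and thus
$$
Q_\lambda(\varphi^2u,v)=2\int_\Omega\varphi\,\langle A\nabla\varphi,\,u\nabla v-v\nabla u\rangle\dm.
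$$
Lemma~\ref{Lem:Energy} and Proposition~\ref{Prop:Cacc} now give
\begin{equation}\label{Eq:Res}
\mathcal R_\lambda(\varphi^2u)\leq6\sqrt{\Lambda EN}+20E.
\end{equation}
If $E\leq N/100$, then \eqref{Eq:Weyl} and \eqref{Eq:Res} imply $\delta(\lambda)N\leq8\sqrt{\Lambda EN}$, so $\delta(\lambda)^2N\leq64\Lambda E$. If $E>N/100$, then \eqref{Eq:Main} holds because $\delta(\lambda)\leq1\leq\Lambda$. The last assertion follows from $\|\varphi^2u\|\leq N$.
\end{proof}

\subsection{Local solutions}

We turn to Theorem~\ref{Thm:Char}. In this subsection and the next, {\em $\lambda\in\sigma(H)$ is not an eigenvalue of $H$}.

Let $D\Subset D_1\Subset\Omega$ be open and $O:=D_1\setminus\overline D$. Suppose that $\phi\in W^{1,2}_0(D_1)$ solves $(H-\lambda+i\mathbf 1_O)\phi=0$ in $D_1$. Testing with $\phi$ and taking imaginary parts shows that $\phi=0$ on $O$. So $\phi$ extends to a compactly supported element of $\ker(H-\lambda)$, and $\phi=0$. By the Fredholm alternative, the Dirichlet problem for $H-\lambda+i\mathbf 1_O$ has a bounded solution operator
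\begin{equation}\label{Eq:T}
T:L^2(D_1)\to W_0^{1,2}(D_1)\subset\Dd(Q).
\end{equation}
It satisfies $(H-\lambda)Ty=y$ in $D$, and $\int y\,Tz\dm=\int z\,Ty\dm$.

The next proof turns an approximate eigenfunction into an exact solution outside a small set, by concentrating its error near finitely many points.

\begin{proposition}\label{Prop:Local}
Let $d\geq2$, let $K\subset\Omega$ be compact and let $\eta>0$. There are a continuous cut-off function $0\leq\psi\leq1$ supported in $\Omega\setminus K$ and a $\lambda$-solution $w$ near $\supp\psi$ such that
$$
\kappa(\psi)<\eta\qquad\text{and}\qquad\|w\nabla\psi\|<\eta\|\psi^2w\|.
$$
\end{proposition}

\begin{proof}
Fix $\eps>0$ and write $L=L_\eps$, $\Theta=\Theta_\eps$. By Lemma~\ref{Lem:Exh}, choose $\chi$ equal to $1$ near $K$ with $\kappa(\chi)\leq\eps$. Take real $f_k\in\Dd(H)$ with $\|f_k\|=1$ and $\|(H-\lambda)f_k\|\to0$. Then $\|f_k\|_Q^2\to\lambda+1$. Since $\lambda$ is not an eigenvalue, $f_k\to0$ weakly in $\Dd(Q)$, and hence strongly in $L^2_\loc$. Thus for large $k$ the function $f:=f_k$ satisfies
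$$
\|(H-\lambda)f\|<1/L,\qquad\|f\|_Q^2<\lambda+2,\qquad\|(1-\chi)^2f\|>1/2.
$$
Multiplying $1-\chi$ by a second function from Lemma~\ref{Lem:Exh}, we get a continuous cut-off function $0\leq\zeta\leq1$, supported in $\Omega\setminus K$, with $\kappa(\zeta)\leq2\eps$ and $\|\zeta^2f\|>1/2$.

Choose $D\Subset\Omega$ containing $\supp\zeta$, and $T$ as in \eqref{Eq:T}. Let $g\in C_0^\infty(D)$ be real, with non-zero positive and negative parts $g^\pm$, and put $\tilde f:=f+T\big(g-\mathbf 1_D(H-\lambda)f\big)$. Then $(H-\lambda)\tilde f=g$ in $D$. We take $g$ so close to $(H-\lambda)f$ in $L^2(D)$ that
$$
\|g\|<1/L,\qquad\|\tilde f\|_Q^2<\lambda+2,\qquad\|\zeta^2\tilde f\|>1/2.
$$
The function $h:=G|g|$ is a supersolution, and $\|h\|_Q\leq\|g\|<1/L$.

There are points $y_1^\pm,y_2^\pm,\dots$ such that
$$
S_j^\pm:=\frac1j\Big(\int_\Omega g^\pm\dm\Big)\sum_{i=1}^jG(\cdot,y_i^\pm)\longrightarrow Gg^\pm\qquad\text{almost everywhere}.
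$$
Indeed, by the strong law of large numbers and Fubini's theorem, this holds almost surely for independent points whose law is proportional to $g^\pm\mathrm{d}m$. Since $d\geq2$, the function $s_j^\pm:=\min\{S_j^\pm,2Lh\}$ equals $2Lh$ near the poles of $S_j^\pm$. Hence it is a supersolution on $\Omega$. Moreover, $Ps_j^\pm=0$ on the open set
$$
U_j:=D\cap\{s_j^+<2Lh\}\cap\{s_j^-<2Lh\}.
$$
Define
$$
r_j:=s_j^+-s_j^--Gg,\qquad w_j:=\tilde f+r_j+(\lambda+1)T(\mathbf 1_Dr_j),
$$
$$
\psi_j:=\zeta\,\Theta(s_j^+/h)\,\Theta(s_j^-/h).
$$
On $U_j$ we have $(H-\lambda)r_j=-g-(\lambda+1)r_j$, so $w_j$ is a $\lambda$-solution there. Also $\supp\psi_j\subset U_j$, and $\kappa(\psi_j)\leq4\eps$ by \eqref{Eq:Theta}.

As $Gg^\pm\leq h$, we have $\psi_j\to\zeta$ and $r_j\to0$ almost everywhere. Since $|r_j|\leq3Lh$, dominated convergence gives $\|r_j\|\to0$. Therefore $\|T(\mathbf 1_Dr_j)\|_Q\to0$ and $\|\psi_j^2w_j\|\to\|\zeta^2\tilde f\|>1/2$. The bound on $r_j$ also gives $\|r_j\nabla\psi_j\|\leq3L\,\kappa(\psi_j)\|h\|_Q\leq12\eps$. Consequently,
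$$
\limsup_{j\to\infty}\|w_j\nabla\psi_j\|\leq4\eps\big(\sqrt{\lambda+2}+3\big).
$$
It remains to take $\eps$ small and then $j$ large.
\end{proof}

\subsection{Global solutions in dimension at least three}

A {\em hole} of a compact set $K\subset\Omega$ is a component of $\Omega\setminus K$ that is relatively compact in $\Omega$. We call $K$ {\em full} if it has no holes. A smoothly bounded compact set has finitely many holes, and adding them gives a full, smoothly bounded compact set. We need the Runge theorem of Lax and Malgrange \cite{Lax56,Mal56}. We recall its proof because our coefficients are rough.

\begin{lemma}\label{Lem:Runge}
Suppose that unique continuation holds and that $K$ is full. Then every $\lambda$-solution $w$ near $K$ is a limit of $\lambda$-solutions on $\Omega$ in $L^2(K)$, and hence locally uniformly in the interior of $K$.
\end{lemma}

\begin{proof}
Let $K\subset D\Subset\Omega$, and let $O$ and $T$ be as in \eqref{Eq:T}. Suppose that $y\in L^2(K)$ satisfies $\int yu\dm=0$ for all $\lambda$-solutions $u$ on $D$. For $z\in L^2(O)$ the function $Tz$ is such a solution, so $\int z\,Ty\dm=0$. Thus $\phi:=Ty$ vanishes outside $\overline D$ and solves $(H-\lambda)\phi=y$ on $\Omega$. Every component of $\Omega\setminus K$ meets $\Omega\setminus\overline D$, so $\supp\phi\subseteq K$ by unique continuation. Hence $\int yw\dm=Q_\lambda(w,\overline\phi)=0$. It follows that $w$ is a limit in $L^2(K)$ of $\lambda$-solutions on $D$. Repeating this along an exhaustion of $\Omega$ by full compact sets, with summable errors, proves the lemma.
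\end{proof}

The support of the function $\psi$ in Proposition~\ref{Prop:Local} has many holes. For $d\geq3$ curves are polar, and so the holes can be opened at an arbitrarily small cost.

\begin{proposition}\label{Prop:High}
If $d\geq3$ and unique continuation holds, then assertion {\rm(iii)} of Theorem~\ref{Thm:Char} holds.
\end{proposition}

\begin{proof}
Fix compact sets $K_1\subset K_2\subset\dots$ whose interiors cover $\Omega$. Starting from $u_0=\varphi_0=0$, we construct $\lambda$-solutions $u_n$ on $\Omega$ and continuous cut-off functions $0\leq\varphi_n\leq1$ with $\kappa(\varphi_n)\leq1$, such that
\begin{gather}
\varphi_n=1\quad\text{and}\quad|u_n-u_{n-1}|\leq2^{-n}\qquad\text{on }K_n\cup\supp\varphi_{n-1},\label{Eq:Ind1}\\
1+k\|u_n\nabla\varphi_k\|<\|\varphi_k^2u_n\|\qquad\text{for }1\leq k\leq n.\label{Eq:Ind2}
\end{gather}
Then $u_n$ converges locally uniformly to a $\lambda$-solution $u$ with $1+k\|u\nabla\varphi_k\|\leq\|\varphi_k^2u\|$ for all $k$, which proves (iii).

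Suppose that the construction has been carried out up to $n-1$. By Lemma~\ref{Lem:Exh}, choose $\chi$ equal to $1$ on $K_n\cup\supp\varphi_{n-1}$ with $\kappa(\chi)\leq1/2$. Let $K'$ be a full, smoothly bounded compact neighborhood of $\supp\chi$. Proposition~\ref{Prop:Local} provides $\psi$, supported in $\Omega\setminus K'$, and $w$ with
\begin{equation}\label{Eq:Bubble}
\kappa(\psi)<1/2,\qquad n\|w\nabla\psi\|<\|\psi^2w\|.
\end{equation}
Let $K''$ be a smoothly bounded compact neighborhood of $\supp\psi$, disjoint from $K'$, near which $w$ is a $\lambda$-solution.

Since $K'$ is full, each of the finitely many holes of $K'\cup K''$ can be joined, by a smooth compact arc in $\Omega\setminus K'$, to a component of $\Omega\setminus(K'\cup K'')$ that is not a hole. Let $\Gamma$ be the union of these arcs; if there are no holes, let $\Gamma$ be any arc in $\Omega\setminus K'$. Let $S(x)$ be the integral of $G(x,\cdot)$ over $\Gamma$ with respect to arc length. Then $PS=0$ off $\Gamma$. Since $d\geq3$, Fatou's lemma shows that $S(x)\to\infty$ as $x\to\Gamma$. Therefore $\min\{S/j,L_\eps\}$ is a supersolution on $\Omega$. The function
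$$
\theta_j:=\Theta_\eps\big(\min\{S/j,L_\eps\}\big)
$$
vanishes near $\Gamma$, satisfies $\kappa(\theta_j)\leq\eps$, and tends to $1$ off $\Gamma$ as $j\to\infty$. Moreover,
$$
\|w\nabla(\psi\theta_j)\|\leq\|w\nabla\psi\|+\eps\|\psi w\|_Q .
$$
So \eqref{Eq:Bubble} remains true for $\tilde\psi:=\psi\theta_j$ if we take $\eps$ small and then $j$ large. Set $\varphi_n:=\chi+\tilde\psi$.

Let $\tilde u$ be equal to $u_{n-1}$ near $K'$ and to $Mw$ near $K''$. Then $\tilde u$ satisfies the inequalities \eqref{Eq:Ind2}: for $k<n$ by induction, and for $k=n$ by \eqref{Eq:Bubble} if the constant $M$ is large. Removing a sufficiently thin open neighborhood of $\Gamma$ from $K'\cup K''$ leaves a full compact set whose interior contains $\supp\varphi_n$. By Lemma~\ref{Lem:Runge}, $\tilde u$ is a uniform limit on $\supp\varphi_n$ of $\lambda$-solutions on $\Omega$. Any close enough approximation $u_n$ satisfies \eqref{Eq:Ind1} and \eqref{Eq:Ind2}.
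\end{proof}

\subsection{Dimension one}

\begin{proposition}\label{Prop:One}
If $d=1$ and $\lambda\in\sigma(H)$, then assertion {\rm(iii)} of Theorem~\ref{Thm:Char} holds.
\end{proposition}

\begin{proof}
Here $\Omega$ is an interval. We first make the coefficients uniform by the classical Bohl transformation. Let $h_1,h_2>0$ be the principal solutions of $Ph=0$ at the right and left endpoint, respectively \cite[Section~XI.6]{Har64}. They are linearly independent because $P\geq1$, and we normalize them by $mA(h_1h_2'-h_1'h_2)=1$. Then $t:=\log(h_2/h_1)$ maps $\Omega$ increasingly onto $\R$. Writing $v=\sqrt{h_1h_2}\;y(t)$, one computes
$$
\|v\|_Q^2=\int_\R\big(|\dot y|^2+\tfrac14|y|^2\big)\dt,\qquad
\|v\|^2=\int_\R|y|^2\omega\dt,\qquad
\|v\nabla\varphi\|^2=\int_\R|y|^2\dot\varphi^2\dt,
$$
where $\omega:=m^2A(h_1h_2)^2$. Thus $\Dd(Q)$ becomes $W^{1,2}(\R)$, and $\|v\|\leq\|v\|_Q$ implies $\sup_s\int_s^{s+1}\omega\dt<\infty$. The $\lambda$-solutions correspond to the solutions of
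$$
\mathcal Ly:=-\ddot y+\tfrac14y-(\lambda+1)\omega y=0.
$$
For a real solution $y\neq0$ put $r_y:=(y^2+\dot y^2)^{1/2}$. By Gronwall's lemma,
\begin{equation}\label{Eq:Gron}
r_y(t)\leq Cr_y(s)\qquad\text{for }|t-s|\leq1.
\end{equation}
We say that $y$ {\em expands at $+\infty$} if $r_y(t)^{-2}\int_0^tr_y^2$ is bounded for $t\geq0$, and similarly at $-\infty$.

Suppose that $y$ expands at $+\infty$. Integrating the differential inequality for $\int_0^tr_y^2$ and using \eqref{Eq:Gron}, we find $\gamma>0$ with
\begin{equation}\label{Eq:Exp}
r_y(s)\leq Ce^{-\gamma(t-s)}r_y(t),\qquad0\leq s\leq t.
\end{equation}
For integers $k\geq0$, let $z_k$ be the solution with Cauchy data $r_y(k)^{-2}(-\dot y(k),y(k))$ at $k$. Its Wronskian with $y$ equals $1$. Hence $z_{k+1}-z_k=c_ky$, and $|c_k|\leq Cr_y(k)^{-2}$ by \eqref{Eq:Gron}. The solution $y_+:=z_k+\sum_{j\geq k}c_jy$ does not depend on $k$ and is linearly independent of $y$. By \eqref{Eq:Exp} it satisfies $r_{y_+}\leq C/r_y$ on $[0,\infty)$. In particular, $y_+$ does not expand at $+\infty$. In the same way, a solution expanding at $-\infty$ produces a solution $y_-$ that decays at $-\infty$.

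We claim that some solution expands at neither end. Suppose not. By the previous paragraph it is impossible that all solutions expand at the same end, so each end has an expanding solution. Thus $y_+$ and $y_-$ both exist. They are linearly independent, since otherwise $y_+$ would expand at neither end. On $[0,\infty)$ we have $r_{y_-}\leq Cr_y$, because $y_-$ is a combination of $y$ and $y_+$. Together with \eqref{Eq:Exp} and the corresponding bounds at $-\infty$, this gives, for some $\gamma>0$,
$$
r_{y_-}(s)\,r_{y_+}(t)\leq Ce^{-\gamma(t-s)}\qquad\text{for all }s\leq t.
$$
So the Green kernel of $\mathcal L$ built from $y_\pm$ decays exponentially off the diagonal, together with its first derivatives. For $f\in L^2(\omega\,\mathrm{d}t)$ the numbers $\int_k^{k+1}|f|\omega\dt$ are square summable. By Young's inequality, $\mathcal Ly=\omega f$ therefore has a solution in $W^{1,2}(\R)$. Hence the self-adjoint operator $H-\lambda$ is onto, which contradicts $\lambda\in\sigma(H)$.

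Let $y$ expand at neither end, and let $u$ be the corresponding eigenfunction. There are $t_n^\pm\to\pm\infty$ with
$$
r_y(t_n^-)^2+r_y(t_n^+)^2=o\Big(\int_{t_n^-}^{t_n^+}r_y^2\dt\Big).
$$
Put $\varphi_n:=(1-\mathrm{dist}(t,[t_n^-,t_n^+]))_+$. Then $\kappa(\varphi_n)\leq2$, and a subsequence is admissible and exhausting. By \eqref{Eq:Gron} we have $\|u\nabla\varphi_n\|=o(\|\varphi_n^2u\|_Q)$. The identity in Lemma~\ref{Lem:Energy} then gives $\|u\nabla\varphi_n\|=o(\|\varphi_n^2u\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Char}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{Thm:Ineq}. Assume (i). If $\lambda$ has an eigenfunction $u\in\Dd(H)$, use Lemma~\ref{Lem:Exh} to choose an exhausting admissible sequence with $\kappa(\varphi_n)\to0$. Then $\|u\nabla\varphi_n\|\leq\kappa(\varphi_n)\|u\|_Q\to0$ and $\|\varphi_n^2u\|\to\|u\|$, so (iii) holds. If $\lambda$ is not an eigenvalue, Proposition~\ref{Prop:Local} gives (ii) for $d\geq2$, and Propositions~\ref{Prop:High} and~\ref{Prop:One} give (iii) in the stated cases. The assertion about $d=2$ is proved in Example~\ref{Ex:Two}.
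\end{proof}

\section{Applications}\label{Sec:Appl}

\subsection{The conditions of Beckus and Devyver}

\begin{proposition}\label{Prop:BD}
Suppose that $u$ satisfies \eqref{Eq:BD1} or \eqref{Eq:BD2} for an admissible sequence. Then there are cut-off functions $0\leq\chi_n\leq1$ with
\begin{equation}\label{Eq:Plateau}
\sup_n\kappa(\chi_n)<\infty,\qquad\liminf_{n\to\infty}\frac{\|u\nabla\chi_n\|}{\|u\|_{\{\chi_n=1\}}}=0.
\end{equation}
In particular, \eqref{Eq:Crit} holds for $\{\chi_n\}$.
\end{proposition}

\begin{proof}
Since $\{0<\varphi_n<1\}\subseteq A_n$, we have $\|u\|_{\{\varphi_n=1\}}\geq\|\varphi_nu\|-\|u\|_{A_n}$. So under \eqref{Eq:BD2} we can take $\chi_n=\varphi_n$.

Assume \eqref{Eq:BD1}. Let $\eps_n$ be the quotient appearing there, and let $M:=\max_{A_n}|u/h|$. Following Maz'ya's truncation method \cite{Maz11}, put
$$
\psi_k:=\min\{1,(2^k\varphi_n-1)_+\},\qquad F_k:=\{\varphi_n\geq2^{1-k}\},\qquad k\geq1.
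$$
Then $\sum_k4^{-k}\|h\nabla\psi_k\|^2=\|h\nabla\varphi_n\|^2$ and $\sum_k4^{-k}\mathbf 1_{F_k}\geq\varphi_n^2/16$. Hence there is a $k$ with $\|u\|_{F_k}>0$ and
\begin{equation}\label{Eq:Level}
M\|h\nabla\psi_k\|\leq4\eps_n\|u\|_{F_k}.
\end{equation}

The constant $\kappa(\psi_k)$ may be large, so we replace $\psi_k$ by an equilibrium potential. Let $\zeta:=\varphi_{n+1}$ and $\supp\zeta\subset D\Subset\Omega$. Let $e$ minimize the coercive form
$$
q(e):=\|h\nabla e\|^2+\|he\nabla\zeta\|^2
$$
among the real $e\in W^{1,2}_0(D)$ with $e\geq1$ almost everywhere on $F_k$. By truncation, $0\leq e\leq1$. Since $\zeta=1$ on $\supp\psi_k$, we have $q(e)\leq q(\psi_k)=\|h\nabla\psi_k\|^2$. Set $\chi_n:=\zeta e$. This function equals $1$ on $F_k\supseteq\{\varphi_{n-1}=1\}$, so its gradient vanishes almost everywhere outside $A_n$. By \eqref{Eq:Level},
$$
\|u\nabla\chi_n\|\leq M\sqrt{2q(e)}\leq4\sqrt2\,\eps_n\|u\|_{\{\chi_n=1\}}.
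$$

It remains to bound $\kappa(\chi_n)$. Let $v\in\core$ be real and $\tilde v:=v/h$. The first variation of $q$ at $e$ in the non-negative direction $(1-e)\zeta^2\tilde v^2$ is non-negative. For $z:=\|\zeta v\nabla e\|$ this gives
$$
z^2\leq2z\|h\nabla(\zeta\tilde v)\|+\|v\nabla\zeta\|^2.
$$
Therefore $\|v\nabla\chi_n\|\leq z+\|v\nabla\zeta\|\leq2\|h\nabla\tilde v\|+4\|v\nabla\zeta\|$. Since $\|h\nabla\tilde v\|^2=Q(v,v)+\int Wv^2\dm$, we obtain $\kappa(\chi_n)\leq2(1+\|W\|_\infty)^{1/2}+4\kappa(\varphi_{n+1})$.
\end{proof}

\subsection{Generalized eigenfunctions with subexponential growth}

Growth may be measured by any exhaustion function with a finite weak Hardy constant. When this function is a proper intrinsic distance, the next corollary contains (A). Cut-off functions adapted to the Agmon metric of a Hardy weight were used earlier in \cite{Dev14}.

\begin{corollary}\label{Cor:Growth}
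Let $\rho\in C(\Omega)\cap W^{1,2}_\loc(\Omega)$ tend to $+\infty$ at infinity in $\Omega$, with $\kappa(\rho)<\infty$. Let $u$ be a generalized eigenfunction with eigenvalue $\lambda\notin\sigma(H)$, and put $J(R):=\|u\nabla\rho\|_{\{\rho<R\}}$. Then
$$
\liminf_{R\to\infty}\frac{\log J(R)}R\geq\frac{\delta(\lambda)}{17\sqrt\Lambda\,\kappa(\rho)}>0.
$$
\end{corollary}

\begin{proof}
Let $s:=17\sqrt\Lambda\,\kappa(\rho)/\delta(\lambda)$ and $\varphi:=\min\{1,(R+s-\rho)_+/s\}$. Then $\kappa(\varphi)\leq\kappa(\rho)/s$ and $\|u\nabla\varphi\|\leq J(R+s)/s$. By Theorem~\ref{Thm:Ineq},
$$
J(R)\leq\kappa(\rho)\|\varphi^2u\|_Q\leq\tfrac{100}{289}\,J(R+s)\leq e^{-1}J(R+s).
$$
The second term is positive for large $R$, so $J$ is eventually positive. Iterating the inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Point}]
We may take $c\geq\|W\|_\infty$ before the ground state transform. Then $h_1,h_2$ are supersolutions outside a compact set $K$. Let $K_1$ be a compact neighborhood of $K$. After multiplying $h_2$ by a constant, we have $h_2<h_1$ on $\partial K_1$. Put $\rho:=(\log(h_2/h_1))_+$ outside $K_1$, and $\rho:=0$ on $K_1$. Let $\xi\in\core$ be supported in $K_1$ and equal to $1$ near $K$. Lemma~\ref{Lem:Hardy}, applied to $(1-\xi)v$, shows that $\kappa(\rho)<\infty$.

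The vector field $h_1h_2A\nabla\log(h_2/h_1)=A(h_1\nabla h_2-h_2\nabla h_1)$ is divergence free outside $K$. Testing with $(1-|\rho-k|)_+$, $k\geq1$, shows that $\int_{\{k-1<\rho<k\}}h_1h_2|\nabla\rho|^2\dm$ does not depend on $k$. By assumption $|u|^2\leq C_\eps h_1h_2e^{2\eps\rho}$ on $\{\rho>0\}$. Hence $J(R)^2\leq C_\eps(R+1)e^{2\eps R}$ for every $\eps>0$, and Corollary~\ref{Cor:Growth} excludes $\lambda\notin\sigma(H)$.
\end{proof}

\section{Discussion and examples}\label{Sec:Ex}

We first show that the exponents in Theorem~\ref{Thm:Ineq} are optimal. The case $\alpha=1$ below shows that \eqref{Eq:Ray} is not sufficient, so the Harnack assumption in \cite[Corollary~1.6]{BD22} cannot simply be removed.

\begin{example}\label{Ex:Sharp}
There are an operator $H$ on $\R$, a generalized eigenfunction $u$ with eigenvalue $\lambda\notin\sigma(H)$, and an exhausting admissible sequence such that $\|u\nabla\varphi_n\|/\|\varphi_n^\alpha u\|\to0$ for all $0<\alpha<2$. Moreover, \eqref{Eq:Main} fails for every smaller power of $\delta(\lambda)$, whatever the numerical constant.
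\end{example}

\begin{proof}
Let $H=-\mathrm{d}^2/\mathrm{d}x^2+2q\cos2x$ with $q>0$ small, and let $c=\lambda=1$. The first gap of this Mathieu operator has endpoints $1\pm q+O(q^2)$ \cite[Chapter~20]{AS64}, so $\delta(1)\asymp q$. There is a real Floquet solution with $u(x+\pi)=-e^\gamma u(x)$ and $\gamma>0$. It has a zero $x_0\in[0,\pi)$, and hence vanishes at $R_n:=x_0+n^2\pi$. Let $\chi_{R,l}$ be equal to $1$ on $[-R+1,R-l]$, zero outside $(-R,R)$, and affine in between. Put
$$
\varphi_n:=\big(1-\tfrac1n\big)\chi_{R_n+1,\,1}+\tfrac1n\,\chi_{R_{n+1},\,n^{-2}}.
$$
We have $\int|\varphi_n'|^2\leq4$ and $\|v\|_\infty\leq C\|v\|_Q$, so this sequence is admissible and exhausting. Let $M_n:=e^{\gamma n^2}$. On $[R_{n+1}-n^{-2},R_{n+1}]$ we have $|u|\leq Cn^{-2}M_{n+1}$. Thus
$$
\|u\nabla\varphi_n\|\leq C\big(M_n+n^{-2}M_{n+1}\big),\qquad\|\varphi_n^\alpha u\|\geq C^{-1}n^{-\alpha}M_{n+1},
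$$
which proves the first claim.

For the second, note that $|(u^2+u'^2)'|\leq2q(u^2+u'^2)$. So $\varphi(x):=\min\{1,(2-q|x|)_+\}$ satisfies $\kappa(\varphi)\leq q$ and $\|u\nabla\varphi\|\leq Cq\|\varphi^2u\|_Q$, with $C$ independent of $q$. Now let $q\to0$.
\end{proof}

The next example shows that Theorem~\ref{Thm:Ineq} applies to strictly more eigenfunctions than \cite[Theorem~1.3]{BD22}.

\begin{example}\label{Ex:Strict}
There are an operator with smooth coefficients and a generalized eigenfunction $u$ that satisfies \eqref{Eq:Crit}, but neither \eqref{Eq:BD1} nor \eqref{Eq:BD2} for any admissible sequence.
\end{example}

\begin{proof}
Let $y(t):=e^t\sin^2t+e^{-t}$. Since
$$
y''=e^t\big(2(\sin t+\cos t)^2-3\sin^2t\big)+e^{-t}\geq-3y,
$$
we have $a:=4+y''/y\geq1$. On $\R\times S^1$ with $\mathrm{d}m=\mathrm{d}t\,\mathrm{d}\theta/2\pi$, let $H:=-\partial_t^2-a(t)\partial_\theta^2$. Then $u:=y(t)e^{i\theta}$ solves $Hu=4u$. Let $\varphi_n(t)$ be equal to $1$ on $[0,n\pi-1/n]$, zero outside $(-1,n\pi)$, and affine in between. The trace inequality gives $\kappa(\varphi_n)\leq Cn^{1/2}$. Also $\|u\nabla\varphi_n\|\leq Cn^{-3/2}e^{n\pi}$ and $\|\varphi_n^2u\|\geq C^{-1}e^{n\pi}$. So \eqref{Eq:Crit} holds.

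By Proposition~\ref{Prop:BD}, it remains to rule out \eqref{Eq:Plateau}. Let $0\leq\chi\leq1$ be a cut-off function with $\kappa(\chi)\leq\kappa_0$, and let $b(t)$ be the mean of $\chi(t,\cdot)$. Then $\int y^2b'^2\dt\leq\|u\nabla\chi\|^2$, and $\int_s^{s+1}b'^2\dt\leq C\kappa_0^2$ for all $s$. Poincar\'e's inequality on the circles where $b<1/2$ gives
$$
\|u\|^2_{\{\chi=1\}}\leq4\|u\nabla\chi\|^2+\int_{\{b\geq1/2\}}y^2\dt.
$$
If $\{b\geq1/2\}$ is not empty, let $\tau$ be the maximum of $|t|$ on it. The last integral is then at most $Ce^{2\tau}$, and $\int_{|t|\geq\tau}|b'|\dt\geq1/2$. For $Z:=\{t\geq\tau:|\sin t|\leq re^{-(t-\tau)/4}\}$ we have $\int_Z|b'|\dt\leq C\kappa_0\sqrt r\leq1/4$, if $r=r(\kappa_0)\in(0,1)$ is small. On $\{|t|\geq\tau\}\setminus Z$ we have $y\geq r^2e^\tau e^{(|t|-\tau)/2}$. The Cauchy--Schwarz inequality now gives $1/4\leq Cr^{-2}e^{-\tau}\|u\nabla\chi\|$. In all cases, $\|u\|_{\{\chi=1\}}\leq C(\kappa_0)\|u\nabla\chi\|$.
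\end{proof}

Finally, we show that dimension two is a true exception in Theorem~\ref{Thm:Char}. The surface below consists of long thin pieces, each attached on the nodal line of an approximate eigenfunction.

\begin{example}\label{Ex:Two}
There are a surface $\Omega$, an operator $H$ with $A=\mathrm{Id}$, smooth $m$ and bounded $V$, and $\eta>0$, such that $1\in\sigma(H)$, but
\begin{equation}\label{Eq:NoSeq}
\kappa(\varphi)\|u\nabla\varphi\|\geq\eta\|\varphi^2u\|
\end{equation}
for every generalized eigenfunction $u$ with eigenvalue $1$ and every cut-off function $\varphi$.
\end{example}

\begin{proof}
In this proof $C$ denotes absolute constants, and $\eta\leq1/4$ is a sufficiently small absolute constant.

{\em Step 1: the surface.} For $0<\eps,r\leq1/2$ let $\ell:=\pi/2-\eps$. On the cylinder $[-\ell,\ell]\times(\R/r\mathbb Z)$, with coordinates $(t,y)$, identify antipodal points of each boundary circle. The result is a flat Klein bottle. Remove the open disc of radius $r/4$ about $(0,0)$, and call the rest $X$. We give $X$ the measure $r^{-1}\mathrm{d}t\,\mathrm{d}y$. Its two {\em arms} are the sets $\{r\leq\pm t\leq\ell\}$. On the arms, $[v](t)$ denotes the mean of $v$ over the circle $S_t$ with first coordinate $t$. The junction $X^0:=X\cap\{|t|\leq r\}$ is a dilate of a fixed connected Lipschitz domain. So the Poincar\'e and trace inequalities give, by scaling,
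\begin{equation}\label{Eq:Junction}
\big|[v](r)-[v](-r)\big|\leq C\sqrt r\,\|\nabla v\|_X,\qquad\big\|v-[v](r)\big\|_{X^0}\leq Cr\|\nabla v\|_X.
\end{equation}

Let $X_n$ be this piece for $\eps_n=1/(2n)$, with $r_n\leq\eps_n$ sufficiently small in terms of $\eps_n$. Let $Y$ be $\R^2$ minus a locally finite sequence of disjoint closed discs. Glue each $X_n$ to the $n$-th boundary circle of $Y$ to obtain $\Omega$, and extend the flat metrics of the $X_n$ to a smooth metric. Fix real $e_n\in\core$ with disjoint supports and $e_n=1$ on $X_n$. Choose a smooth $m>0$ with $m=1/r_n$ on $X_n$ and
\begin{equation}\label{Eq:Light}
\int_Y\big(|\nabla e_n|^2+9e_n^2\big)\dm\leq\eta\qquad\text{for all }n.
\end{equation}
Let $V:=8\cdot\mathbf 1_Y$ and $c:=0$. Then $\|e_n\|_Q\leq2$.

Let $k_n:=\pi/(2\ell_n-2r_n)$, so that $k_n\to1$. Let $f_n:=\mathrm{sgn}(t)\sin\big(k_n(|t|-r_n)_+\big)$ on $X_n$, and $f_n:=0$ elsewhere. For real $v\in\core$,
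$$
Q_1(f_n,v)=(k_n^2-1)\int_\Omega f_nv\dm-k_n\big([v](r_n)-[v](-r_n)\big).
$$
By \eqref{Eq:Junction} we have $\mathcal R_1(f_n)\to0$, while $\|f_n\|^2\to\pi/2$. Hence $1\in\sigma(H)$ by \eqref{Eq:Weyl}.

\smallskip

{\em Step 2: reduction to one piece.} Suppose that \eqref{Eq:NoSeq} fails. We may assume that $u$ is real and that $F:=\varphi^2u$ has norm $1$. Lemma~\ref{Lem:Energy} gives $\|F\|_Q\leq2$ and $\|\varphi u\nabla\varphi\|\leq1$, and \eqref{Eq:Res} gives $\mathcal R_1(F)\leq C\sqrt\eta$. Since $V=8$ on $Y$, we have $\sum_n\|F\|_{X_n}^2\geq1/2$. The $e_n$ are orthogonal in $\Dd(Q)$, so $\sum_n|Q_1(F,e_n)|^2\leq C\eta$. Together with \eqref{Eq:Light}, this yields $\sum_n|\int_{X_n}F\dm|^2\leq C\eta$. Also $\|\nabla\varphi\|_{X_n}\leq\|e_n\nabla\varphi\|\leq2\kappa(\varphi)$, whence $\sum_n\|\nabla\varphi\|^2_{X_n}\|u\nabla\varphi\|^2_{X_n}\leq4\eta^2$.

Comparing these sums with $\sum_n\|F\|^2_{X_n}$, we find a piece $X=X_n$ on which, after multiplying $u$ by a constant, $\|F\|_X=1$ and
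\begin{equation}\label{Eq:Piece}
\begin{gathered}
\|\nabla F\|_X+\|\varphi u\nabla\varphi\|_X\leq C,\qquad\Big|\int_XF\dm\Big|\leq C\sqrt\eta,\\
\|\nabla\varphi\|_X\,\|u\nabla\varphi\|_X\leq C\eta.
\end{gathered}
\end{equation}
We drop the index $n$. On each arm, $[F]$ has $W^{1,2}$-norm at most $C$. By \eqref{Eq:Junction} and Poincar\'e's inequality on the circles, its integrals over the two arms satisfy $\int[F]^2\dt=1+O(r)$ and $\int[F]\dt=O(\sqrt\eta+r)$. So for small $\eta$ and $r$ we have $\max[F]\geq c_0$ and $\min[F]\leq-c_0$, with an absolute constant $c_0\in(0,1)$.

In Step 3 we show that if $[F]\geq c_0$ at some point of an arm, then $[F]\geq\frac{c_0}4\sin\eps$ on that whole arm. The same applies to $-F$. Hence $|[F](r)-[F](-r)|\geq\frac{c_0}2\sin\eps$, which contradicts \eqref{Eq:Junction} if $r$ is small in terms of $\eps$.

\smallskip

{\em Step 3: the lower bound on an arm.} By symmetry, let $[F](t_0)\geq c_0$ with $t_0\in[r,\ell]$. Below, $o(1)$ refers to $r\to0$ with $\eps$ fixed, uniformly in $u$ and $\varphi$. On this arm $[u]''+[u]=0$ and $[u]'(\ell)=0$. So $[u]=M\sin(t+\eps)$ for a constant $M$. The function $\Phi(t):=[F](t)/\sin(t+\eps)$ is $\frac12$-H\"older continuous, with a constant depending only on $\eps$. Let $\mathcal I$ be the component of $\{t\in[r,\ell]:\Phi(t)\geq c_0/4\}$ containing $t_0$. Its length is bounded below in terms of $\eps$. We have to show that $\mathcal I=[r,\ell]$.

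Let $g:=\big[|\nabla F|^2+|\varphi u\nabla\varphi|^2\big]^{1/2}$. Discarding a null set of $t$, we may assume that $\varphi$ is absolutely continuous on each $S_t$. Call $t\in\mathcal I$ {\em good} if $g(t)\leq r^{-1/2}$. By \eqref{Eq:Piece}, the remaining points of $\mathcal I$ form a set of measure at most $Cr$.

For good $t$, the oscillation of $F$ on $S_t$ is at most $rg(t)\leq\sqrt r$. Thus
$$
F=(1+o(1))[F](t)>b:=\tfrac{c_0}8\sin\eps\qquad\text{on }S_t.
$$
There $|\nabla\log\varphi|=|\varphi u\nabla\varphi|/F$, so the oscillation of $\log\varphi$ on $S_t$ is at most $\sqrt r/b$. Hence $u=F/\varphi^2$ is positive on $S_t$ and equals $(1+o(1))[u](t)$. In particular $M>0$. Replacing $(u,\varphi)$ by $(u/M,\sqrt M\varphi)$ changes neither $F$ nor \eqref{Eq:Piece}. So we may assume that
\begin{equation}\label{Eq:Good}
u=(1+o(1))\sin(t+\eps),\qquad\varphi^2=(1+o(1))\Phi(t)\qquad\text{on }S_t,\ t\text{ good}.
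\end{equation}

Consider $Z:=\min\{1,F_+/b\}\min\{1,\varphi\}$. Almost everywhere, $|\nabla Z|\leq(|\nabla F|+|\varphi u\nabla\varphi|)/b$. So the integral of $|[Z]'|$ over the points of $\mathcal I$ that are not good is at most $C\sqrt r/b$. Let $k(t):=[|\nabla\varphi|^2](t)^{1/2}$ for good $t$, and $k(t):=0$ otherwise. Since $F>b$ on good circles, $|[Z]'|\leq k$ at almost every good point. Carlson's inequality \cite{Car34}, together with \eqref{Eq:Good} and \eqref{Eq:Piece}, gives
$$
\Big(\int_0^\infty k\dt\Big)^4\leq\pi^2\int_0^\infty k^2\dt\int_0^\infty t^2k^2\dt\leq C\|\nabla\varphi\|_X^2\|u\nabla\varphi\|_X^2\leq C\eta^2.
$$
So the oscillation of $[Z]$ on $\mathcal I$ is at most $C\sqrt\eta+o(1)$. At good points, $[Z]=\min\{1,\sqrt\Phi\}+o(1)$ by \eqref{Eq:Good}, and every point of $\mathcal I$ is within $Cr$ of a good point. As $\Phi(t_0)\geq c_0$, we conclude that
$$
\sqrt\Phi\geq\sqrt{c_0}-C\sqrt\eta-o(1)>\tfrac12\sqrt{c_0}\qquad\text{on }\mathcal I,
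$$
provided that $\eta$ is small and $r$ is small in terms of $\eps$. Thus $\mathcal I$ is both open and closed in $[r,\ell]$, and the proof is complete.
\end{proof}

\end{document}
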